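\documentclass[reprint,nofootinbib,aps,pra]{revtex4-2}
\usepackage{amsthm,amsmath,amssymb,braket,float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bigO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Optimal readout for quantum JPEG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum downsampling stores an image in the probabilities of a few qubits. Recovering $d\times d$ pixels with $L$ gray levels by sampling takes order $L^2d^2$ preparations. We introduce an algorithm that runs the image encoder forward and backward, and returns every pixel within one gray level, with probability $1-\delta$, using $\bigO(Ld^2+Ld\log(1/\delta))$ calls. The best previous bound with this access is $\bigO(Ld^2\log(d/\delta))$. We prove that our cost is optimal in all parameters, and that any measurement on copies of the image needs $\Omega(L^2d^2\log(d/\delta))$ of them. The method also removes the logarithm of the dimension from multidimensional amplitude and mean estimation.
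\end{abstract}
\maketitle

\section{Introduction}
Lossy formats such as JPEG \cite{Wallace} save memory by dropping the fine details of a picture. Similar operations are available when the picture is held in a quantum register, where the quantum Fourier transform (QFT) can interpolate it \cite{Ramos}, filter it \cite{Cui} or lower its resolution \cite{QJPEG,Tumbiolo}. These circuits are short, and the main expense is the conversion of their output into gray values. The quantum JPEG protocol of Roncallo, Maccone and Macchiavello \cite{QJPEG} takes about $4L^2d^2$ shots for $d\times d$ pixels and $L$ gray levels, with $95\%$ confidence on each pixel separately. Its multidimensional successor \cite{Tumbiolo} has the same scaling.

When the image is prepared by a circuit, amplitude estimation \cite{BHMT} can replace sampling. Van Apeldoorn \cite{vA} combined it with Jordan's gradient algorithm \cite{Jordan} to learn a whole distribution, and later works treated random vectors and noncommuting observables \cite{CHJ,Huggins,vACGN,Wada,Tang}. Applied to images, the best of these bounds is $\bigO(Ld^2\log(d/\delta))$, with $\delta$ the probability that some pixel is wrong. The logarithm arises because each pixel is estimated repeatedly, until a union bound applies. Tang \cite{Tang} identifies this factor as the remaining obstacle to an optimal multivariate estimator. In this paper, we determine the cost of the readout up to a constant, which is $\Theta(Ld^2+Ld\log(1/\delta))$ in the worst case. This gains a factor $\log d$ at fixed confidence, and a factor $d$ at $\delta=e^{-d}$.

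Our algorithm keeps Jordan's scheme, with one pointer register per pixel, and changes two things. First, the pointers have compact support, so that an ideal pointer never errs. Second, the phase that moves them is generated at a cost set mainly by the root mean square of an observable, rather than by its norm. For this step we use the Grover iterate of Kothari and O'Donnell \cite{KO} inside a transducer, in the sense of Belovs, Jeffery and Yolcu \cite{BJY}. Transducers have recently removed logarithms from other estimation problems \cite{JW,CAG}. The idea of making them exponentially accurate by weighting runs of different lengths comes from \cite{CGWZ,An}, and powers of an averaging polynomial serve as weights in \cite{An}. Our contributions are the cost bound of Lemma~\ref{lem:phase}, its combination with compact pointers, and the resulting tight complexity.

\section{Quantum image readout\label{sec:II}}
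In this section we define the reconstruction task and present the algorithm. The derivations of its two ingredients are given in Appendices~\ref{app:A} and \ref{app:B}.

Following \cite{QJPEG}, an $N\times N$ image with normalized intensities $I_x$ is represented by the state $\ket{\Psi}=\sum_x\sqrt{I_x}\ket{x}$ of $n_0=2\log_2N$ qubits. An \emph{encoder} is a unitary $V$ with $V\ket0=\ket\Psi$, for instance the Grover-Rudolph circuit \cite{GR}. A \emph{query} is one use of $V$ or $V^\dagger$, possibly controlled.

A \emph{downsampler} is any known circuit followed by a measurement with $d^2$ outcomes, where $d=N/2^{\tilde n}$. Examples are the QFT circuits of \cite{QJPEG,Tumbiolo}. Plain block averaging is another, and it only requires measuring the leading $\log_2d$ qubits of each coordinate. Let $\ket\psi$ be the state before the measurement, including the discarded qubits, and let $\Pi_j$ project on the $j$th outcome. We write $\braket{A}=\bra\psi A\ket\psi$. The output image has probabilities and gray values
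\begin{equation}
p_j=\braket{\Pi_j}\ ,\quad g_j=Lp_j/p_w\ ,\quad p_w=\max_jp_j\ .
\end{equation}
The quantity $B=1/p_w$ is the total brightness in units of the brightest pixel. It lies between $1$ and $d^2$, and the sample size of \cite{QJPEG} is $4L^2B$. We call $\hat g$ a \emph{reconstruction} if $|\hat g_j-g_j|\le1$ for all $j$ at once. Throughout, $L\ge1$ and $0<\delta\le1/20$.

\begin{theorem}\label{thm:main}
For every downsampler there is an algorithm that, without knowing $B$ and with probability at least $1-\delta$, returns a reconstruction after
\begin{equation}
\bigO\big(LB+L\sqrt B\log(1/\delta)\big)\label{eq:main}
\end{equation}
queries. The implied constant is universal.
\end{theorem}

We first estimate the $p_j$ with precision $\epsilon$, given a bound $\bar p\ge p_w$ with $0<\epsilon\le\bar p\le1$. Let
\begin{equation}
\begin{gathered}
\tau=\epsilon/3\ ,\qquad m=\lceil\ln(500/\delta)\rceil\ ,\\
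X=\max\{\pi m,\tau^{-1/2}\}\ ,
\end{gathered}
\end{equation}
and let $J$ be the smallest power of two that is at least $\max\{2X/\tau,\,d\tau^{-3/2}\}$. Each pixel receives a $J$-level \emph{pointer} in the state
\begin{equation}
\begin{gathered}
\ket\varphi=\frac1{\sqrt Z}\sum_{|s|<J/2}h(\tau s)\ket s\ ,\\
h(x)=\sinc^2(x)\,\sinc^m(x/m)\ ,
\end{gathered}\label{eq:pointer}
\end{equation}
with $\sinc x=\sin x/x$ and $Z$ a normalization. Products of this kind are a classical way of obtaining a compactly supported Fourier transform \cite{Ingham}. Here, the wave function in the angle conjugate to $s$ is confined to $[-\epsilon,\epsilon]$, up to the truncation at $J/2$. The value of $J$ will not affect the number of queries.

The phase $\exp(i\sum_js_jp_j)$ translates the $j$th angle by $p_j$, so that all the pixels can be read in a single run. This phase is the mean value of the observable $\sum_js_j\Pi_j$. The difficulty is that compact pointers have tails in $s$, and the norm $\max_j|s_j|$ typically grows with $d$. However, the mean square $\sum_jp_js_j^2$ remains of order $\epsilon^{-2}$. The next lemma takes advantage of this.

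\begin{lemma}\label{lem:phase}
Let $K,\Lambda>0$ and $0<\eta\le1/2$. For every known Hermitian $A$ with $\|A\|\le\Lambda$, there is a circuit $\mathcal U_A$ with
\begin{equation}
\bigO\big(K+\sqrt{\Lambda\log(1/\eta)}+\log(1/\eta)\big)\label{eq:phasecost}
\end{equation}
queries such that, whenever $\braket{A^2}\le K^2$,
\begin{equation}
\big\|\mathcal U_A\ket0-e^{i\braket A}\ket0\big\|\le\eta\ .
\end{equation}
The circuit depends on $A$ only through gates that make no queries. Hence $A$ can be selected by a quantum register at the same query cost.
\end{lemma}

Let $\bar s=s$ if $|\tau s|\le X$, and $\bar s=0$ otherwise. We apply the lemma to $A_{\mathbf s}=\sum_j\bar s_j\Pi_j$, with
\begin{equation}
K=\frac{\sqrt{6\pi+3m^2\bar p}}{\tau}\ ,\quad\Lambda=\frac X\tau\ ,\quad\eta=e^{-m}\ .\label{eq:params}
\end{equation}

\begin{algorithm}[H]
\caption{\label{alg:1}Coherent readout}
\textbf{Input} Encoder $V$\\
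\textbf{Parameters} Bound $\bar p$, precision $\epsilon$, failure probability $\delta$
\begin{algorithmic}[1]
\State prepare $d^2$ pointers in $\ket\varphi$ and a work register in $\ket0$
\State controlled on the pointers $\ket{\mathbf s}$, apply $\mathcal U_{A_{\mathbf s}}$
\For{each pointer $j$}
\State apply the inverse QFT
\State measure an angle $\theta_j\in[-\pi,\pi)\cap(2\pi/J)\mathbb Z$
\EndFor
\end{algorithmic}
\textbf{Result} Estimates $\hat p_j=\max\{\theta_j,0\}$
\end{algorithm}

\begin{lemma}\label{lem:est}
Algorithm~\ref{alg:1} makes
\begin{equation}
\bigO\big([1+\sqrt{\bar p}\log(1/\delta)]/\epsilon\big)\label{eq:est}
\end{equation}
queries. If $p_w\le\bar p$, then $\max_j|\hat p_j-p_j|\le\epsilon$ with probability at least $1-\delta$.
\end{lemma}

The number of pixels does not appear in Eq.~\eqref{eq:est}. It only remains to locate the white level.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
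For $k=0,1,\dots$, run Algorithm~\ref{alg:1} with $\bar p=2^{-k}$, precision $\bar p/8$ and failure probability $2^{-k-2}\delta$. Stop as soon as $\max_j\hat p_j>3\bar p/8$. Then run it once more with the same $\bar p$, precision $\epsilon=\bar p/(8L)$ and failure probability $\delta/2$. Return $\hat g_j=L\hat p_j/\hat p_w$, where $\hat p_w=\max_j\hat p_j$.

The bound $p_w\le\bar p$ holds for $k=0$. If a correct run does not stop, then $p_w\le\bar p/2$, so the bound holds for the next run too. Thus all the runs are correct with probability at least $1-\delta$. In that case the loop ends with $\bar p/4<p_w\le\bar p$. Since $0\le\hat p_j\le\hat p_w$,
\begin{equation}
|\hat g_j-g_j|\le\frac{L}{p_w}\big(|\hat p_j-p_j|+|\hat p_w-p_w|\big)\le1\ .
\end{equation}
The $k$th run costs $\bigO(2^k+2^{k/2}[k+\log(1/\delta)])$, and only values with $2^k\le B$ occur. The loop therefore costs $\bigO(B+\sqrt B\log(1/\delta))$. The last run costs at most Eq.~\eqref{eq:main}.
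\end{proof}

\section{Optimality and extensions\label{sec:III}}
In this section we show that Eq.~\eqref{eq:main} cannot be lowered, and that copies of the image are not enough to reach it. We then discuss the other resources and a generalization.

Let $\ket{u_j}$ be the uniform superposition over the $j$th block of $2^{\tilde n}\times2^{\tilde n}$ input pixels. We call a downsampler \emph{faithful} if it returns the probabilities $p_j$ on every block-constant image $\sum_j\sqrt{p_j}\ket{u_j}$. Block averaging and the circuits of \cite{QJPEG,Tumbiolo} are faithful (see Appendix~\ref{app:C}).

\begin{theorem}\label{thm:lower}
Let $L\ge6$, let $4\le B\le d^2$ be an integer, and fix a faithful downsampler. Suppose that an algorithm returns a reconstruction with probability at least $1-\delta$ for every image with $p_w\ge1/B$.

(i) If it works for every encoder with at most $T$ queries, then $T=\Omega(LB+L\sqrt B\log(1/\delta))$.

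(ii) If it only receives $S$ copies of $\ket\Psi$, then, even with collective measurements, $S=\Omega(L^2B\log(B/\delta))$.
\end{theorem}

The proof is in Appendix~\ref{app:C}. On this class of images, the algorithm of Theorem~\ref{thm:main} can be halted when it exceeds its budget, so the two theorems match. Table~\ref{tab:1} summarizes the worst case $B=d^2$.

\begin{table}[b]
\caption{\label{tab:1}Uses of the encoder needed to get all $d^2$ pixels within one gray level, with probability $1-\delta$. The first row adds a union bound to the estimate of \cite{QJPEG}. The third row takes $\epsilon=\Theta(1/(Ld^2))$ in the cited estimators.}
\begin{ruledtabular}
\begin{tabular}{lll}
Access & Method & Cost\\ \hline
Copies & Sampling \cite{QJPEG,Tumbiolo} & $\bigO(L^2d^2\log(d/\delta))$\\
Copies & Any (Theorem~\ref{thm:lower}) & $\Omega(L^2d^2\log(d/\delta))$\\
$V,V^\dagger$ & Refs.~\cite{vA,Tang} & $\bigO(Ld^2\log(d/\delta))$\\
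$V,V^\dagger$ & Theorems~\ref{thm:main} and \ref{thm:lower} & $\Theta(Ld^2+Ld\log(1/\delta))$
\end{tabular}
\end{ruledtabular}
\end{table}

Our algorithm needs the inverse of the encoder. This is available for any preparation circuit, but not for a passive sensor such as the camera of \cite{QJPEG}. If such a device is only used as a source of copies, part (ii) shows that no change of circuit or measurement improves on sampling by more than a constant.

The theorems count queries. Besides $\bigO(1)$ queries, each step of $\mathcal U_{A_{\mathbf s}}$ uses the downsampler a constant number of times. It also reads the pointer addressed by the pixel index, reads a rotation from a table, and performs elementary arithmetic. The pointers occupy $d^2\log_2J$ qubits. Suppose that, as in \cite{QJPEG}, the encoder is not charged, and that addressed reads have polylogarithmic cost, as with the indexed-SWAP gates of \cite{vACGN}. Then, at fixed $\delta$ and for the downsamplers above, the total is $Ld^2\operatorname{polylog}(LN)$ operations, apart from the image-independent computation of the tables. For $L=2^c$, this is below the classical cost $N^2$ when
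\begin{equation}
2\tilde n>c+\bigO(\log(n_0+c))\ ,
\end{equation}
whereas the conditions of \cite{QJPEG,Tumbiolo} have $2c$ in place of $c$. Without addressed reads, each step takes a number of gates roughly linear in the size of the memory. The constants in our proofs are large, and we do not claim a practical gain for $8$-bit images.

Finally, the method is not restricted to projectors.

\begin{corollary}\label{cor:obs}
Let $O_1,\dots,O_M$ be known Hermitian operators, not necessarily commuting, with $\sum_j\braket{O_j^2}\le\sigma^2$ for a known $\sigma\ge\epsilon$. Then $\bigO((\sigma/\epsilon)\log(1/\delta))$ queries estimate all the $\braket{O_j}$ within $\epsilon$, with probability at least $1-\delta$. The same bound holds for the coordinates of the mean of a random vector, sampled by measuring $\ket\psi$, whose covariance satisfies $\Tr\Sigma\le\sigma^2$.
\end{corollary}

For observables of unit norm this gives $\bigO(\sqrt M\epsilon^{-1}\log(1/\delta))$, without the logarithms of $M$ in \cite{Huggins,vACGN,Wada}. For random vectors it replaces the factor $\log(M/\delta)$ of \cite{Tang} with $\log(1/\delta)$, provided that a bound on $\Tr\Sigma$ is known. It also covers the transform used by the classical JPEG standard. If $W$ is a real orthogonal matrix, e.g.\ the blockwise cosine transform, the operators $O_j=\sum_xW_{jx}\ket x\!\bra x$ have $\sigma=1$. Hence all the coefficients $\sum_xW_{jx}I_x$ are obtained within $\epsilon$ from $\bigO(\epsilon^{-1}\log(1/\delta))$ queries, at any resolution.

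\section{Conclusions}
We determined the number of encoder calls needed to read out a downsampled quantum image, up to a constant, as a function of depth, brightness and confidence. Reversing the encoder lowers the dependence on the gray levels from $L^2$ to $L$. Compact pointers then remove the union bound over the pixels, and make the confidence an additive term. In particular, the failure probability can be reduced to $e^{-\sqrt B}$ at the price of a constant factor.

Two questions remain open. One is whether the additive dependence on $\log(1/\delta)$ extends to the general setting of Corollary~\ref{cor:obs}. The other is whether the optimal number of queries can be reached with much less than one pointer per pixel.

\appendix

\section{IMPRINTING A MEAN VALUE AS A PHASE\label{app:A}}
In this section we prove Lemma~\ref{lem:phase}. Let $\xi=c_0\eta^2$, with $c_0$ a small universal constant, and define
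\begin{equation}
\begin{gathered}
\ell=\ln(1/\xi)\ ,\qquad\kappa=8K+\sqrt{\Lambda\ell}\ ,\\
D=A/\kappa\ ,\quad\mu=\braket D\ ,\quad r=\min\Big\{\frac1{12},\frac\kappa{2\Lambda}\Big\}\ .
\end{gathered}
\end{equation}
Then $\braket{D^2}\le1/64$, $|\mu|\le1/8$, $r\|D\|\le1/2$ and $\ell/r\le12\ell+2\sqrt{\Lambda\ell}$.

\emph{Step 1: return amplitudes.} Let $P=\ket\psi\!\bra\psi$ and $Q=1-P$. For $a\in\{-1,0,1\}$, consider the unitaries
\begin{equation}
C_a=\frac{1+iaD}{1-iaD}\ ,\qquad G_a=(P-Q)C_a\ .
\end{equation}
Each $G_a$ takes two queries. The amplitudes of first return to $\ket\psi$ have the generating function \cite{GVWW}
\begin{equation}
f_a(z)=\sum_{k\ge1}z^k\braket{G_a(QG_a)^{k-1}}\ ,\quad|z|<1\ .
\end{equation}
To compute it, let $\ket v=(1+zQC_a)^{-1}\ket\psi$. Since $QG_a=-QC_a$ and $PG_a=PC_a$, we have $f_a=z\bra\psi C_a\ket v$ and $\braket{\psi|v}=1$. It follows that $(1+zC_a)\ket v=(1+f_a)\ket\psi$, and so $(1+f_a)\braket{(1+zC_a)^{-1}}=1$. With $y=(1-z)/(1+z)$, this reads $f_a=(1-H_a)/(1+H_a)$, where
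\begin{equation}
H_a=\Big\langle\frac{1-zC_a}{1+zC_a}\Big\rangle=-ia\mu+y\Big\langle\frac{1+a^2D^2}{1-iayD}\Big\rangle\ .
\end{equation}
Thus $f_a$ is rational. In the open unit disk $\operatorname{Re}H_a>0$, so $|f_a|\le1$ on the closed disk. Moreover,
\begin{equation}
f_a(1)=\zeta^a\ ,\qquad\zeta=\frac{1+i\mu}{1-i\mu}\ .
\end{equation}
If $|z-1|\le r$, then $|y|\le r$ and $|H_a+ia\mu|\le2r(1+1/64)\le3r\le1/4$. Hence $|1+H_a|\ge3/4$ and $|f_a(z)-f_a(1)|\le8r$. We conclude that
\begin{equation}
|f_a|\le1+8r\ \text{ on }\ \mathcal D=\{|z|\le1\}\cup\{|z-1|\le r\}\ .\label{eq:fbound}
\end{equation}

\emph{Step 2: from $\zeta$ to the desired phase.} We use a windowed Taylor expansion, as in \cite{GSLW}. Let $x_0=(\zeta-\zeta^{-1})/2i=2\mu/(1+\mu^2)$, so that $|x_0|\le1/4$. The function
\begin{equation}
F(x)=\exp\frac{i\kappa x}{1+\sqrt{1-x^2}}
\end{equation}
satisfies $F(x_0)=e^{i\kappa\mu}=e^{i\braket A}$ and has unit modulus on $(-1,1)$. It is analytic and bounded by $e^\kappa$ in the unit disk, so its Taylor coefficients are bounded by $e^\kappa$. Let $F_k$ be its Taylor polynomial of degree $k=\lceil(\kappa+\ell)/\ln2\rceil$. Then $|F_k-F|\le\xi$ on $[-1/2,1/2]$, and $|F_k|\le(k+1)e^\kappa$ on $[-1,1]$.

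Let $k'=\lceil128(\kappa+\ell+k)\rceil$. Let $\chi(x)$ be the probability of at most $k'/8$ successes in $k'$ trials with success probability $x^2$. This is a polynomial of degree at most $2k'$. By Hoeffding's inequality, $\chi\ge1-e^{-k'/128}$ for $|x|\le1/4$, and $\chi\le e^{-k'/32}$ for $1/2\le|x|\le1$. Therefore $q=\chi F_k/(1+\xi)$ has degree at most $\nu=k+2k'=\bigO(\kappa+\ell)$, and
\begin{equation}
\max_{[-1,1]}|q|\le1\ ,\qquad|q(x_0)-e^{i\braket A}|\le3\xi\ .
\end{equation}

We now use the following theorem of Motlagh and Wiebe \cite{MW}. If a complex polynomial of degree at most $p$ is bounded by one on the unit circle, there are single-qubit unitaries $R_0,\dots,R_p$ such that it equals $\bra0R_p\operatorname{diag}(u,1)R_{p-1}\cdots\operatorname{diag}(u,1)R_0\ket0$ for all $|u|=1$. Apply it to $u^\nu q((u-u^{-1})/2i)$ with $p=2\nu$, and append $\nu$ factors $\operatorname{diag}(u^{-1},u^{-1})$. With $n=3\nu$, we obtain unitaries $R_0,\dots,R_n$ and exponents $a(t,b)\in\{-1,0,1\}$, independent of $A$ and $\ket\psi$, such that
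\begin{equation}
\begin{gathered}
\Phi(z)=\bra0R_nE_n(z)R_{n-1}\cdots E_1(z)R_0\ket0\ ,\\
E_t(z)=\operatorname{diag}\big(f_{a(t,0)}(z),f_{a(t,1)}(z)\big)\ ,
\end{gathered}
\end{equation}
satisfies $\Phi(1)=q(x_0)$. By Eq.~\eqref{eq:fbound}, $|\Phi|\le e^{8nr}$ on $\mathcal D$. We write $\Phi(z)=\sum_l\Phi_lz^l$ and $S_k=\sum_{l\le k}\Phi_l$.

\emph{Step 3: a walk that computes $S_k$.} Add to the system a coin qubit $b$ and an integer counter $t$. Set $R_t=1$ for $t\notin\{0,\dots,n\}$. One step of the walk consists of two unitaries:
\begin{enumerate}
\item If $1\le t\le n$, apply $G_{a(t,b)}$ to the system.
\item Controlled on $P$, apply $R_t$ to the coin and increase $t$ by one.
\end{enumerate}
This takes four queries. We run $T$ steps, and the counter can be taken modulo any integer larger than $n+2T$.

Start from $\ket\psi\ket0\ket{t=k+1-T}$, with $0\le k<T$. The walker reaches $t=1$ with $k$ steps left, and with the coin in $R_0\ket0$. At a site $1\le t\le n$, it leaves after $j$ steps with amplitude given by the $j$th Taylor coefficient of $f_{a(t,b)}$. Beyond $t=n$ it advances by one site per step. Hence, for $0\le l\le k$, the final amplitude of $\ket\psi\ket0\ket{n+1+k-l}$ is $\Phi_l$, and no larger $t$ is reached. The overlap of the final state with
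\begin{equation}
\ket\psi\ket0\frac1{\sqrt T}\sum_{t=n+1}^{n+T}\ket t\label{eq:final}
\end{equation}
is therefore $S_k/\sqrt T$.

\emph{Step 4: averaging over $k$.} Let $\omega_j(z)=(1+z+\dots+z^{j-1})/j$, and choose
\begin{equation}
\alpha=\lceil8nr+\ell\rceil\ ,\quad\beta=\lceil4e/r\rceil\ ,\quad T=2\alpha\beta\ .
\end{equation}
Then $T=\bigO(n+\ell/r)$, which is Eq.~\eqref{eq:phasecost}. The polynomial $w(z)=\omega_{\alpha\beta}(z)\,\omega_\beta(z)^\alpha$ has degree below $T$. Its coefficients $w_k$ are nonnegative, sum to one, and are at most $2/T$. Start the counter in the state $\sum_kw_k\ket{k+1-T}/\|w\|_2$. The overlap with Eq.~\eqref{eq:final} becomes $\gamma\sum_kw_kS_k$, where $\gamma=1/(\sqrt T\|w\|_2)$ is known and lies in $[1/\sqrt2,1]$.

The rational function $[\Phi(z)-\Phi(1)]/(1-z)$ has no poles in $\mathcal D$, and its Taylor coefficients are $S_k-\Phi(1)$. Cauchy's formula gives
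\begin{equation}
\sum_kw_kS_k-\Phi(1)=\oint_{\partial\mathcal D}\frac{\Phi(z)-\Phi(1)}{1-z}\,\frac{w(1/z)\,dz}{2\pi iz}\ .\label{eq:cauchy}
\end{equation}
On the contour, $1\le|z|\le2$ and $|z-1|\ge r$. Thus $|\omega_j(1/z)|\le4/(j|z-1|)$, and $|w(1/z)|\le e^{-\alpha}r/|z-1|$. The integral of $r/|z-1|^2$ with respect to arc length is at most $2\pi$ on the small arc. On the unit circle, where $|e^{i\phi}-1|\ge2|\phi|/\pi$ and $r\le|\phi|\le\pi$, it is at most $\pi^2/2$. The modulus of Eq.~\eqref{eq:cauchy} is then at most $4e^{8nr-\alpha}\le4\xi$.

\emph{Step 5: amplification.} Prepare the initial state, run the walk, and undo the preparation of Eq.~\eqref{eq:final}. Rotate an extra qubit to reduce $\gamma$ to $1/2$. The resulting circuit $\mathcal X$ has $\bra0\mathcal X\ket0=v/2$, with $|v-e^{i\braket A}|\le7\xi$. Let $\mathcal R=2\ket0\!\bra0-1$ and $\mathcal U_A=-\mathcal X\mathcal R\mathcal X^\dagger\mathcal R\mathcal X$, which is one round of amplitude amplification \cite{BHMT}. Then
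\begin{equation}
\bra0\mathcal U_A\ket0=\frac{v(3-|v|^2)}2=e^{i\braket A}+\bigO(\xi)\ .
\end{equation}
As $\mathcal U_A\ket0$ is a unit vector, its distance from $e^{i\braket A}\ket0$ is $\bigO(\sqrt\xi)$. This is at most $\eta$ for small enough $c_0$. The operator $A$ enters only through the gates $C_a$ and their inverses, which completes the proof.

\section{STATISTICS OF THE POINTERS\label{app:B}}
In this section we prove Lemma~\ref{lem:est} and Corollary~\ref{cor:obs}. We use
\begin{equation}
\begin{aligned}
|h(x)|&\le\sinc^2(x)\,e^{-x^2/6m}&&\text{for }|x|\le\pi m\ ,\\
|h(x)|&\le\sinc^2(x)\,\pi^{-m}&&\text{for }|x|\ge\pi m\ ,
\end{aligned}\label{eq:hbounds}
\end{equation}
which follow from $0\le\sinc u\le e^{-u^2/6}$ for $|u|\le\pi$, and $|\sinc u|\le1/\pi$ otherwise. For $|x|\le1$, the bound $\sinc u\ge1-u^2/6$ gives $h^2\ge(5/6)^6>1/3$. Hence $Z\ge1/(3\tau)$.

\emph{Ideal phase.} Suppose that the pointers receive exactly $\exp(i\sum_js_jp_j)$. The outcome $\theta$ of the $j$th pointer then has amplitude
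\begin{equation}
\frac1{\sqrt{JZ}}\sum_{|s|<J/2}h(\tau s)\,e^{is(p_j-\theta)}\ .
\end{equation}
The Fourier transform of $h$ is continuous and supported in $[-3,3]$. By Poisson summation, the same sum over all $s\in\mathbb Z$ vanishes when $p_j-\theta$ is at distance at least $3\tau=\epsilon$ from $2\pi\mathbb Z$. This is the case whenever $|\theta-p_j|>\epsilon$, because $|\theta-p_j|\le\pi+1$ and $\epsilon\le1$. For such $\theta$, the finite sum is bounded by the omitted terms,
\begin{equation}
\sum_{|s|\ge J/2}\frac{\pi^{-m}}{\tau^2s^2}\le\frac{8\pi^{-m}}{\tau^2J}\ .
\end{equation}
There are at most $J$ wrong outcomes per pointer. The probability that any pointer errs is thus at most
\begin{equation}
d^2\,\frac{192\,\pi^{-2m}}{\tau^3J^2}\le192\,\pi^{-2m}\ .\label{eq:ideal}
\end{equation}

\emph{Moments.} Let $s$ have the distribution $h(\tau s)^2/Z$ on $|s|<J/2$, and put $x=\tau s$. We have $x^2\sinc^4x\le\sinc^2x$ and $\sum_{s\in\mathbb Z}\sinc^2(\tau s)=\pi/\tau$. Together with Eq.~\eqref{eq:hbounds}, these give
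\begin{align}
\E\big[x^2e^{x^2/3m};\,|x|\le\pi m\big]&\le3\pi\ ,\label{eq:m1}\\
\E\big[x^2;\,|x|>\pi m\big]&\le3\pi\cdot\pi^{-2m}\ .\label{eq:m2}
\end{align}
Since $\sum_{s>a}s^{-3}\le3/(2a^2)$ for $a\ge1$, and $X^2\ge1/\tau$, we also get
\begin{equation}
\E|s-\bar s|\le\frac{6\pi^{-2m}}{\tau^3}\sum_{s>X/\tau}\frac1{s^3}\le9\pi^{-2m}\ .\label{eq:m3}
\end{equation}

\emph{The promise of Lemma~\ref{lem:phase}.} Clearly $\|A_{\mathbf s}\|\le\Lambda$. Moreover, $\tau^2\braket{A_{\mathbf s}^2}\le Y+Y'$, where $Y$ and $Y'$ collect the terms of $\sum_jp_jx_j^2$ with $|x_j|\le\pi m$ and $|x_j|>\pi m$, respectively. Let $\lambda=1/(3m\bar p)$, so that $\lambda p_j\le1/(3m)$. The $x_j$ are independent, and $e^u\le1+ue^u$. Hence Eq.~\eqref{eq:m1} yields
\begin{equation}
\E\,e^{\lambda Y}\le\prod_j(1+3\pi\lambda p_j)\le e^{3\pi\lambda}\ .
\end{equation}
By Markov's inequality, $Y>3\pi+3m^2\bar p$ has probability at most $e^{-m}$. By Eq.~\eqref{eq:m2}, $Y'>3\pi$ has probability at most $\pi^{-2m}\le e^{-m}$. Therefore $\braket{A_{\mathbf s}^2}\le K^2$, except with probability $2e^{-m}$.

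\emph{Total error.} Compare the state after line 2 of Algorithm~\ref{alg:1} with the one carrying the exact phase $\exp(i\sum_j\bar s_jp_j)$. Different values of $\mathbf s$ are orthogonal, so the squared distance is at most $\eta^2+4\cdot2e^{-m}\le9e^{-m}$. Next, replace $\bar s_j$ with $s_j$. Since $|e^{i\phi}-1|^2\le2|\phi|$ and $\sum_jp_j=1$, Eq.~\eqref{eq:m3} bounds the squared distance of this change by $18\pi^{-2m}$. With Eq.~\eqref{eq:ideal}, the failure probability is at most
\begin{equation}
\big(3+\sqrt{18}+\sqrt{192}\big)^2e^{-m}<500\,e^{-m}\le\delta\ .
\end{equation}

\emph{Cost.} Lemma~\ref{lem:phase} uses $\bigO(K+\sqrt{\Lambda m}+m)$ queries. We have $K=\bigO((1+m\sqrt{\bar p})/\tau)$ and
\begin{equation}
\sqrt{\Lambda m}\le m\sqrt{\pi/\tau}+\sqrt{m\tau^{-3/2}}=\bigO\big(m\tau^{-1/2}+\tau^{-1}\big)\ .
\end{equation}
Since $\tau\le\bar p\le1$, we have $m\le m\tau^{-1/2}\le m\sqrt{\bar p}/\tau$. This proves Lemma~\ref{lem:est}.

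\begin{proof}[Proof of Corollary~\ref{cor:obs}]
Rescale so that $\sigma=1$, which gives $|\braket{O_j}|\le1$. Use $M$ pointers, with $\sqrt M$ in place of $d$ in the choice of $J$, and with $m$ a large constant. Equation~\eqref{eq:ideal} still holds for the ideal phase $\exp(i\braket{O_{\mathbf s}})$, where $O_{\mathbf s}=\sum_js_jO_j$.

The $s_j$ are independent and symmetric. By Eqs.~\eqref{eq:m1} and \eqref{eq:m2}, $\E\braket{O_{\mathbf s}^2}=\E[s^2]\sum_j\braket{O_j^2}\le6\pi/\tau^2$. Fix a large constant $C$, and set $K=C/\tau$, $\Lambda=CK^2$ and $\eta=1/C$. Then $\braket{O_{\mathbf s}^2}\le K^2$, except with probability $6\pi/C^2$. Obtain $A_{\mathbf s}$ from $O_{\mathbf s}$ by setting to zero the eigenvalues of modulus above $\Lambda$. When $\braket{O_{\mathbf s}^2}\le K^2$, we have $\braket{A_{\mathbf s}^2}\le K^2$ and $|\braket{O_{\mathbf s}-A_{\mathbf s}}|\le K^2/\Lambda=1/C$. Lemma~\ref{lem:phase} thus prepares the ideal state within distance $\bigO(1/C)$, using $\bigO(1/\epsilon)$ queries. For large enough $C$ and $m$, all the measured angles are correct at once with probability at least $3/4$.

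Repeat this $\bigO(\log(1/\delta))$ times. With probability $1-\delta$, more than half of the runs are correct in every coordinate, and then so is the coordinatewise median.

For a random vector $\mathbf X$, begin each run by drawing one sample $\mathbf X_0$. By Markov's inequality, $\E_{\mathbf X}\|\mathbf X-\mathbf X_0\|_2^2\le101\sigma^2$ with probability at least $0.99$. Apply the above to the coordinates of $\mathbf X-\mathbf X_0$, and add back $\mathbf X_0$. Each run succeeds with probability above $2/3$, and the median concludes as before.
\end{proof}

\section{LOWER BOUNDS\label{app:C}}
In this section we prove Theorem~\ref{thm:lower}. We adapt the adversary method \cite{Ambainis} and the trigonometric polynomial method used for phase estimation in \cite{MdW}. Bounds of the type of Eq.~\eqref{eq:lb1} are known for distribution estimation \cite{vA,vACGN}.

We first check that the circuit of \cite{QJPEG} is faithful. On a block-constant image, its initial Hadamard gates set the $\tilde n$ lowest qubits of each coordinate to $\ket0$. The QFT on $n_0$ qubits maps $\ket{2^{\tilde n}j}$ to $\ket+^{\otimes\tilde n}$ times the QFT of $\ket j$ on $n_0-\tilde n$ qubits. The first discarding rule and the inverse QFT therefore just remove the low qubits of one coordinate. The second rule removes those of the other, and the final Hadamard gates leave $\sum_j\sqrt{p_j}\ket j$. The same argument, on each axis, applies to \cite{Tumbiolo}.

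\emph{Dependence on the brightness.} Let $k=\lfloor(B-1)/2\rfloor\ge B/4$ and $\alpha=2/L$. For $x\in\{\pm1\}^k$, set $\theta_i=\pi/4+x_i\alpha$ and
\begin{equation}
\ket{\Psi_x}=\frac{\ket{u_0}+\sum_{i=1}^k\big(\cos\theta_i\ket{u_{2i-1}}+\sin\theta_i\ket{u_{2i}}\big)}{\sqrt{k+1}}\ .\label{eq:family}
\end{equation}
Here $p_w=1/(k+1)\ge1/B$. The two possible values of $g_{2i}=L\sin^2\theta_i$ differ by $L\sin(4/L)\ge8/\pi>2$, so a reconstruction determines $x$.

Take the encoder $V_x=Y_xV_*$. Here $V_*$ prepares Eq.~\eqref{eq:family} with all $\theta_i=\pi/4$, and $Y_x$ rotates the $i$th plane $\operatorname{span}\{u_{2i-1},u_{2i}\}$ by $x_i\alpha$. Let $P_i$ project on this plane, and let $x^i$ be $x$ with the $i$th sign flipped. Defer all measurements, call $\ket{\phi_x}$ the current state of the algorithm, and consider
\begin{equation}
\mathcal S=\E_x\sum_i|\braket{\phi_x|\phi_{x^i}}|\ ,
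\end{equation}
with $x$ uniform. Initially $\mathcal S=k$. At the end, $\mathcal S\le2\sqrt\delta\,k<k/2$. The operator $Y_x^\dagger Y_{x^i}-1$ is supported on $P_i$ and has norm at most $2\alpha$, and likewise for inverse and controlled queries. One query thus changes $\mathcal S$ by at most
\begin{equation}
2\alpha\,\E_x\sum_i\|P_i\phi_x\|\,\|P_i\phi_{x^i}\|\le2\alpha\,\E_x\sum_i\|P_i\phi_x\|^2\le2\alpha\ .
\end{equation}
It follows that
\begin{equation}
T\ge k/(4\alpha)\ge LB/32\ .\label{eq:lb1}
\end{equation}

\emph{Dependence on the confidence.} Consider
\begin{equation}
\ket{\Psi_\theta}=\sin\theta\ket{u_0}+\frac{\cos\theta}{\sqrt{B-1}}\sum_{j=1}^{B-1}\ket{u_j}\ ,
\end{equation}
prepared by a fixed unitary followed by a rotation through $\theta$ in a fixed plane. Let $\tan\theta_*=(B-1)^{-1/2}$. For $0\le\theta\le\theta_*$ we have $p_w\ge1/B$. By convexity of the tangent, $g_0=L\tan^2\theta/\tan^2\theta_*\le L\theta/\theta_*$, with equality at $\theta_*$.

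The probability $\mathcal P(\theta)$ of returning $\hat g_0\ge L-1$ is a trigonometric polynomial of degree at most $2T$, with values in $[0,1]$ for all real $\theta$. By Bernstein's inequality, its $j$th derivative is bounded by $(2T)^j$. Put $\Delta=3\theta_*/L\le\theta_*/2$. Then $\mathcal P(\theta_*)\ge1-\delta$. On $[\theta_*-2\Delta,\theta_*-\Delta]$ we have $g_0\le L-3$, so $\mathcal P\le\delta$ there.

Interpolate $\mathcal P$ at $j+1$ equally spaced nodes spanning this interval (one node if $j=0$). At $\theta_*$, the moduli of the Lagrange basis polynomials sum to at most $(4j)^j/j!\le(4e)^j$. The remainder is at most $(4T\Delta)^{j+1}/(j+1)!$. Hence
\begin{equation}
1-\delta\le(4e)^j\delta+\Big(\frac{4eT\Delta}{j+1}\Big)^{j+1}\ .
\end{equation}
For $j=\lfloor\log_{4e}(1/4\delta)\rfloor$, the first term is at most $1/4$, so the second exceeds $1/2$. This gives
\begin{equation}
T\ge\frac{j+1}{8e\Delta}\ge\frac{L\sqrt{B-1}}{24e}\log_{4e}\frac1{4\delta}\ .
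\end{equation}
Together with Eq.~\eqref{eq:lb1}, this proves part (i).

\emph{Copies.} Suppose that $S\ge1$ copies of Eq.~\eqref{eq:family} identify $x$ with probability $1-\delta$. Consider the multimode coherent state with amplitudes $\sqrt{10S}\,\Psi_x$. Measuring its total photon number leaves a Poisson number of copies of $\ket{\Psi_x}$, with mean $10S$. This number is below $S$ with probability at most $e^{-10S}(10e)^S\le e^{-6S}$. Define
\begin{equation}
\gamma=\exp\Big(-\frac{160\,S}{L^2(k+1)}\Big)\ge e^{-3S}\ .
\end{equation}
Then $e^{-6S}\le\gamma/8$. The coherent state therefore reveals $x$ with probability at least $(1-\delta)(1-\gamma/8)$.

On the other hand, this state is a product over the $k$ pairs of modes. The $i$th factor is one of two pure states $\rho_\pm$, with squared overlap $\exp[-40S\sin^2\alpha/(k+1)]\ge\gamma$. The Helstrom operator $\Gamma=(\rho_++\rho_-+|\rho_+-\rho_-|)/4$ satisfies $\Gamma\ge\rho_\pm/2$ and $\Tr\Gamma\le(1+\sqrt{1-\gamma})/2\le1-\gamma/4$ \cite{Helstrom}. Thus $\Gamma^{\otimes k}\ge2^{-k}\bigotimes_i\rho_{x_i}$ for every $x$, and no measurement finds a uniform $x$ with probability above $(1-\gamma/4)^k\le(1-\gamma/8)^{2k}$.

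Comparing the two bounds gives $1-\delta\le e^{-k\gamma/8}$, so $k\gamma\le16\delta$. Equivalently,
\begin{equation}
S\ge\frac{L^2(k+1)}{160}\ln\frac k{16\delta}\ .
\end{equation}
Since $k\ge B/4$ and $k/\delta\ge20$, this proves part (ii).

\end{document}
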